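\documentclass[11pt,a4paper,fleqn]{scrartcl}
\usepackage[english]{babel}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\B}{\mathcal B}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title{On the sharp upper bound for the Cheeger constant in the conformal class of the sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\textbf{Abstract}. We consider the analogue for $p=1$ of Hersch's inequality: does the round metric $g_0$ maximize the Cheeger constant among the conformal metrics $g=F^{2/n}g_0$ on $\Sp^n$ with the same volume? Let $F$ have mean one and center of mass at the origin. We show that the answer is positive, in every dimension, under an explicit bound on the density:
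\[
F\le n\quad\text{if } n\ge3,\qquad\qquad \max F\le 3\min F\quad\text{if } n=2 .
\]
More precisely, the volume of $g$ can be bisected by a hypersurface whose area does not exceed that of the round equator, and the inequality is strict unless $g=g_0$. Nothing is assumed on the derivatives of $F$, on the curvature, or on symmetry. The problem without restrictions on $F$ is not solved here.
\end{abstract}

\begin{center}
\begin{minipage}{.8\textwidth}
\tableofcontents
\end{minipage}
\end{center}

\section{Introduction}
The Cheeger constant of a Riemannian metric $g$ on $\Sp^n$, $n\ge2$, is
\begin{equation}\label{cheeger}
h(g)=\inf_{E\subset\Sp^n}\frac{P_g(E)}{\min\{\Vol_g(E),\Vol_g(\Sp^n\setminus E)\}},
\end{equation}
where $P_g$ is the perimeter. It is the limit as $p\to1^+$ of the first nonzero eigenvalue of the $p$-Laplacian,
\begin{equation}\label{eig}
\lambda_p(g)=\inf_{u\ \text{nonconstant}}\frac{\int|\nabla u|_g^p\,d\Vol_g}{\min_{c\in\R}\int|u-c|^p\,d\Vol_g}
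\end{equation}
(see \cite{ma1}). For $p=2$ the round metric $g_0$ maximizes \eqref{eig} among the conformal metrics of the same volume. This is due to Hersch \cite{he} for $n=2$ and to El Soufi and Ilias \cite{ei} in higher dimension. It is natural to ask whether the same is true for $p=1$, that is, whether
\begin{equation}\label{question}
h(g)\le h(g_0)=\frac{2|\Sp^{n-1}|}{|\Sp^n|}\qquad\text{for $g$ conformal to $g_0$ with }\Vol_g(\Sp^n)=|\Sp^n| .
\end{equation}
When $n=2$, by uniformization, \eqref{question} says that $h^2A\le4\pi$ for every Riemannian sphere of area $A$.

\medskip

The published estimates that we know of are not sharp. The inequalities of Cheeger \cite{ch} and Hersch together give $h^2A\le32\pi$. Other bounds of the form $h^2A\le C$, and their versions in higher genus, are in \cite{pa,bs}. Conformal upper bounds for $\lambda_p$ with $1<p\le n$ were obtained in \cite{ma2}. For $n\ge3$ the restriction to a conformal class cannot be removed \cite{ps}. The Euclidean counterpart of \eqref{question} is P\'olya's problem of the longest shortest fence, solved for planar convex sets in \cite{efknt}.

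\smallskip

Hersch's argument does not carry over to $p=1$. A M\"obius transformation can place the center of mass at the origin, but it cannot make all the equators bisect the volume. Near the round metric, averaging over the equators gains a term of second order in the perturbation, whereas the denominator in \eqref{cheeger} loses a term of first order.

\medskip

In this paper we average over families of hypersurfaces which bisect the volume exactly, and which therefore depend on the metric. Our main result (Theorem \ref{main} below) gives \eqref{question}, with its equality case, when the normalized volume density $F$ satisfies $F\le n$ for $n\ge3$, or $\max F\le3\min F$ for $n=2$. For $n\ge3$ the condition is one-sided, so that $F$ may be almost zero on most of the sphere. We prove the stronger statement that the least area of a bisecting hypersurface is maximal for $g_0$. We stress that \eqref{question} is \emph{not} proved here for arbitrary $F$.

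\smallskip

For $n\ge3$ we cut along two half equators with a common boundary. Their mean area is an explicit bilinear expression in the Funk transform (Lemma \ref{wedge}). For $n=2$ the resulting estimate degenerates, and we use instead the round circles which bisect the area. Any two of them meet at most twice, and this gives an $L^2$ bound for their density (Lemma \ref{crofton}). The idea of averaging lengths over circles and then applying the Cauchy--Schwarz inequality goes back to Pu \cite{pu}. The count of intersections is a version of the classical formulas of Crofton and Poincar\'e \cite{sa}.

\medskip

The paper is organized as follows. Section \ref{s_pre} fixes the normalization. Sections \ref{s_wedge} and \ref{s_circle} treat bisecting wedges and bisecting circles. The isoperimetric inequality is stated and proved in Section \ref{s_main}, and Section \ref{s_p} gives a consequence for $\lambda_p$ with $p$ close to $1$.

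\section{Notations and preliminaries}\label{s_pre}
The sphere $\Sp^n$ is the unit sphere of $\R^{n+1}$. We denote by $\av{\cdot}$ the mean with respect to the rotation invariant probability measure, with a subscript when the variable has to be specified, and by $\|\cdot\|$ the corresponding $L^2$ norm. We write
\[
g=F^{2/n}g_0,\qquad f=F^{\gamma},\qquad \gamma=\frac{n-1}{n},
\]
with $F$ smooth and positive. Thus $F$ is the volume density of $g$ and $f$ is its area density. We say that $g$ is \emph{normalized} if
\begin{equation}\label{norm}
\av F=1,\qquad \av{F x}=0 .
\end{equation}
By Hersch's lemma \cite{he,la}, every conformal metric becomes normalized after a rescaling and a M\"obius transformation.

The least bisecting area of $g$ is
\[
\B(g)=\inf\Big\{P_g(E):\ \Vol_g(E)=\tfrac12\Vol_g(\Sp^n)\Big\}.
\]
Clearly
\begin{equation}\label{hB}
h(g)\le\frac{2\B(g)}{\Vol_g(\Sp^n)} .
\end{equation}
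For $g_0$, the spherical isoperimetric inequality gives $\B(g_0)=|\Sp^{n-1}|$ and equality in \eqref{hB}.

\medskip

The Funk transform $Ru(\xi)$ is the mean of $u$ over the equator $\Sp^n\cap\xi^\perp$. It vanishes on odd functions, and on the spherical harmonics of degree $2j$ it acts as multiplication by
\[
(-1)^j\,\frac{1\cdot3\cdots(2j-1)}{n(n+2)\cdots(n+2j-2)}
\]
(see \cite{gr}). It follows that
\begin{equation}\label{funk}
\av{Ru\,Rz}\le\av u\av z+\frac1{n^2}\,\|u-\av u\|\,\|z-\av z\|\qquad\text{for all }u,z\in L^2(\Sp^n).
\end{equation}

\section{Bisecting wedges}\label{s_wedge}
Given an orthonormal pair $(\xi,e)$ in $\R^{n+1}$, consider the half equator
\[
D(\xi,e)=\{x\in\Sp^n:\ x\cdot\xi=0,\ x\cdot e>0\}.
\]
A wedge is a region bounded by two half equators with the same boundary.

\begin{lemma}\label{wedge}
If $g$ is normalized, then
\begin{equation}\label{wedgeest}
\frac{\B(g)}{|\Sp^{n-1}|}\le\av f+\frac1{n^2}\,\|f-1\|\,\|F-1\| .
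\end{equation}
\end{lemma}
\begin{proof}
Let $a(\xi,e)$ be the mean of $f$ over $D(\xi,e)$, and let $m(\xi,e)$ be the mean of $F$ over $D(\xi,e)$ with respect to the weight $x\cdot e$. The $g$-area of $D(\xi,e)$ is $\frac12|\Sp^{n-1}|\,a(\xi,e)$.

Fix a plane through the origin and rotate the pair $(\xi,e)$ in it by an angle $\varphi$. We obtain functions $a(\varphi)$ and $m(\varphi)$ on the circle. In polar coordinates around the orthogonal complement of the plane, the wedge between the angles $\varphi$ and $\varphi'$ contains the fraction $\frac1{2\pi}\int_\varphi^{\varphi'}m$ of the volume of $g$. Hence $m\,d\varphi/2\pi$ is a probability measure, and for each $\varphi$ there is exactly one $\varphi'$ for which the wedge bisects the volume. The map $\varphi\mapsto\varphi'$ preserves $m\,d\varphi$. Integrating the inequality
\[
\B(g)\le\tfrac12|\Sp^{n-1}|\,\big(a(\varphi)+a(\varphi')\big)
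\]
against this measure, and then averaging over the planes, we find
\begin{equation}\label{am}
\frac{\B(g)}{|\Sp^{n-1}|}\le\av{a\,m}_{\xi,e}.
\end{equation}

Now fix $\xi$, and let $x,y,e$ range over the equator orthogonal to $\xi$. With $c=\av{|y\cdot e|}_y$ we have
\[
a=\big\langle f(x)\,(1+\sgn(x\cdot e))\big\rangle_x,\qquad
m=\frac1c\big\langle F(y)\,(|y\cdot e|+y\cdot e)\big\rangle_y .
\]
By symmetry $\av{\sgn(x\cdot e)\,y\cdot e}_e=c\,x\cdot y$, while the terms which are odd in $e$ have mean zero. Therefore
\[
\av{a\,m}_e=Rf\,RF+\sum_{i=1}^{n+1}R(x_if)\,R(x_iF).
\]
Denote even and odd parts by the subscripts $+$ and $-$. Then $Rf=Rf_+$ and $R(x_if)=R(x_if_-)$, and the same holds for $F$. Moreover $\av{F_+}=1$ and $\av{x_iF_-}=0$ by \eqref{norm}. Thus \eqref{funk} and $\sum_ix_i^2=1$ give
\[
\av{a\,m}_{\xi,e}\le\av f+\frac1{n^2}\Big(\|f_+-\av f\|\,\|F_+-1\|+\|f_-\|\,\|F_-\|\Big)
\le\av f+\frac1{n^2}\|f-\av f\|\,\|F-1\| .
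\]
Since $\|f-\av f\|\le\|f-1\|$, the conclusion follows from \eqref{am}.
\end{proof}

The last term in \eqref{wedgeest} has to be compared with $1-\av f$. To this end we set
\[
\psi(t)=\gamma t+1-\gamma-t^\gamma,\qquad
G(t)=2n^2\psi(t)-\frac{(t^\gamma-1)^2}{\gamma}-\gamma(t-1)^2 .
\]

\begin{lemma}\label{calculus}
If $n\ge3$, then $G(t)>0$ for every $t\in(0,n]$ with $t\ne1$.
\end{lemma}
\begin{proof}
We have $G(1)=G'(1)=0$ and
\[
\tfrac12G''(t)=t^{\gamma-2}\Big[n-1-\frac1n-(2\gamma-1)t^\gamma\Big]-\gamma,\qquad
\tfrac12G''(1)=\frac{(n-1)(n-2)}{n}>0 .
\]
As long as the bracket is positive $G''$ is strictly decreasing, and afterwards $G''<0$. Hence there is $t_*>1$ such that $G$ is strictly convex on $(0,t_*]$ and concave on $[t_*,\infty)$. It is then enough to check that $G(n)>0$.

A direct evaluation gives $G(3)>4.558-4.417>0$ for $n=3$, and $G(4)>13.49-11.21>0$ for $n=4$. Let $n\ge5$. From $0<n^\gamma-1<\gamma(n-1)$ we get $G(n)\ge2n^2(\psi(n)-\gamma^3)$. Furthermore
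\[
\psi(n)-\gamma^3=n(1-n^{-1/n})-1+\frac1n-\gamma^3\ge\log n-\frac{\log^2n}{2n}-1+\frac1n-\Big(1-\frac1n\Big)^3 .
\]
The right-hand side exceeds $0.03$ at $n=5$. Its derivative with respect to $n$ is at least $\frac1n-\frac{9}{2n^2}$, which is positive for $n\ge5$.
\end{proof}

\begin{prop}\label{high}
Let $n\ge3$ and let $g$ be normalized, with $F\le n$ and $F\not\equiv1$. Then $\B(g)<|\Sp^{n-1}|$.
\end{prop}
\begin{proof}
Since $\av F=1$, we have $1-\av f=\av{\psi(F)}$. By \eqref{wedgeest} and Young's inequality,
\[
1-\frac{\B(g)}{|\Sp^{n-1}|}\ge\av{\psi(F)}-\frac1{2n^2}\Big(\frac{\|f-1\|^2}{\gamma}+\gamma\|F-1\|^2\Big)=\frac{\av{G(F)}}{2n^2},
\]
which is positive by Lemma \ref{calculus}.
\end{proof}

\begin{rem}
The proof only needs $\av{G(F)}>0$, so $F$ may exceed $n$ on a sufficiently small set. For $n=2$ one has $G''(1)=0$, and the argument breaks down.
\end{rem}

\section{Bisecting circles}\label{s_circle}
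In this section $n=2$, so that $F=f^2$, and we assume $\av F=1$.

\subsection{The family and its density}
For $\xi\in\Sp^2$ and $|t|<\pi/2$, the circle $\{x\cdot\xi=\sin t\}$ consists of the points $\sin t\,\xi+\cos t\,e$, where $e$ is a unit vector orthogonal to $\xi$. The function $M(\xi,t)=\av{F\chi_{\{x\cdot\xi>\sin t\}}}$ is smooth, and
\[
\partial_tM=-\frac{\cos t}{2}\av F_e,\qquad \nabla_\xi M=\frac{\cos t}{2}\av{Fe}_e,
\]
where the means are taken along that circle. Hence the equation $M(\xi,\tau(\xi))=\frac12$ defines a smooth odd function $\tau$, and the circle
\[
C_\xi=\{x\cdot\xi=\sin\tau(\xi)\}
\]
bisects the area of $g$. The gradient $z=\nabla\tau$ satisfies
\begin{equation}\label{balance}
\av{Fe}_e=z\,\av F_e\quad\text{on }C_\xi,\qquad\text{so that}\qquad v:=|z|<1 .
\end{equation}
We denote by $2\pi\ell$ the least $g$-length of the circles $C_\xi$. Thus $\B(g)\le2\pi\ell$.

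\medskip

Let $\mathcal F$ be the space of orthonormal pairs in $\R^3$, and define $\Theta:\mathcal F\to\mathcal F$ by
\[
\Theta(\xi,e)=(\nu,x)=(\cos\tau\,\xi-\sin\tau\,e,\ \sin\tau\,\xi+\cos\tau\,e),\qquad\tau=\tau(\xi).
\]
Here $x$ is a point of $C_\xi$ and $\nu$ is the unit normal to $C_\xi$ at $x$. Replacing $\tau$ by a constant $t$, we obtain a periodic flow which preserves the invariant measure of $\mathcal F$. The derivative of $\tau$ along this flow is $-z\cdot e$. Hence $\Theta$ acts on each orbit as a diffeomorphism with derivative $1-z\cdot e>0$, and
\begin{equation}\label{jac}
\big\langle(1-z\cdot e)\,\Phi\circ\Theta\big\rangle=\av\Phi\qquad\text{for every }\Phi\in C(\mathcal F).
\end{equation}

Given a smooth positive weight $\alpha(\xi)$, we define $\rho(\nu,x)$, $K(x)$, $\omega(\xi)$ and the number $W$ by
\[
\rho\circ\Theta=\frac{\alpha}{1-z\cdot e},\qquad K(x)=\av{\rho(\nu,x)}_\nu,\qquad\omega=\frac{\alpha}{\cos\tau},\qquad W=\av\omega .
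\]
By \eqref{jac},
\begin{equation}\label{dens}
\av{\Phi\rho}=\av{\alpha\,\Phi\circ\Theta}.
\end{equation}
The $g$-length of $C_\xi$ is $2\pi\cos\tau\,\av f_e$. Choosing $\Phi=f(x)$, $\Phi=1$ and $\Phi=\rho$ in \eqref{dens}, we obtain
\begin{equation}\label{three}
\ell\,W\le\av{fK},\qquad\av K=\av\alpha,\qquad\av{\rho^2}=\Big\langle\frac{\alpha^2}{\sqrt{1-v^2}}\Big\rangle .
\end{equation}

\begin{lemma}\label{crofton}
For every weight $\alpha$,
\begin{equation}\label{K2}
\av{K^2}\le\frac34W^2+\frac14\av{\rho^2}.
\end{equation}
\end{lemma}
\begin{proof}
Let $u(x,\xi)=x\cdot\xi-\sin\tau(\xi)$. On its zero set, $\nabla_xu=\cos\tau\,\nu$ and $\nabla_\xi u=\cos\tau\,(e-z)\ne0$. For $\Phi\in C(\mathcal F)$ put
\[
J\Phi(x)=\frac1{4\pi}\int_{\{\xi:\,u(x,\xi)=0\}}\omega\,\Phi(\nu,x)\,\frac{|\nabla_xu|}{|\nabla_\xi u|}\,d\mathcal H^1(\xi).
\]
The coarea formula and \eqref{dens} give
\[
\int_{\Sp^2}J\Phi\,dx=\Big\langle\omega\int_{C_\xi}\Phi\,ds\Big\rangle_\xi=2\pi\av{\Phi\rho}.
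\]
Since $\Phi$ can be multiplied by any continuous function of $x$, it follows that $J\Phi=\frac12\av{\Phi\rho}_\nu$ at every point.

Let $\Gamma$ be a smooth curve with unit tangent $T$. Applying the area and coarea formulas to the zero set of $u$ in $\Gamma\times\Sp^2$, we get
\[
\big\langle\omega\,\#(\Gamma\cap C_\xi)\big\rangle_\xi=\int_\Gamma J\big(|\nu\cdot T|\big)\,ds=\frac12\int_\Gamma\big\langle\rho\,|\nu\cdot T|\big\rangle_\nu\,ds .
\]
We take $\Gamma=C_{\xi'}$ and average with the weight $\omega(\xi')$, using \eqref{dens} once more. Two distinct circles have at most two common points. Hence, if $\theta$ is the angle between $\nu$ and $\nu'$,
\begin{equation}\label{count}
\pi\big\langle\rho(\nu,x)\,\rho(\nu',x)\,|\sin\theta|\big\rangle_{x,\nu,\nu'}=\big\langle\omega(\xi)\,\omega(\xi')\,\#(C_\xi\cap C_{\xi'})\big\rangle_{\xi,\xi'}\le2W^2 .
\end{equation}
On the other hand,
\[
\frac\pi2|\sin\theta|=1-2\sum_{j\ge1}\frac{\cos2j\theta}{4j^2-1}.
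\]
So, for fixed $x$, Parseval's identity shows that
\[
\frac\pi2\big\langle\rho(\nu,x)\,\rho(\nu',x)\,|\sin\theta|\big\rangle_{\nu,\nu'}\ge K^2-\frac13\big(\av{\rho^2}_\nu-K^2\big).
\]
Averaging in $x$ and using \eqref{count}, we obtain \eqref{K2}.
\end{proof}

\subsection{The case of a pinched density}
We now suppose that $g$ is normalized and that
\begin{equation}\label{pinch}
\max F\le3\min F .
\end{equation}
We put $w=0.34$ and $V=\av{v^2}$.

\begin{lemma}\label{small}
Under these assumptions,
\begin{equation}\label{smallest}
v\le w,\qquad\Big\langle\frac1{\cos\tau}-1\Big\rangle\le0.059\,V .
\end{equation}
\end{lemma}
\begin{proof}
Let $\varphi$ be the angle between $e$ and a fixed unit vector orthogonal to $\xi$. The mean of $(\cos\varphi-w)_+$ is
\[
a=\frac{\sqrt{1-w^2}-w\arccos w}{\pi}<0.167,
\]
and the mean of $(w-\cos\varphi)_+$ is $a+w$. By \eqref{pinch}, along $C_\xi$ we have
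\[
\av{F(\cos\varphi-w)}_e\le(2a-w)\min F<0 .
\]
In view of \eqref{balance}, this proves that $v\le w$.

\smallskip

Let $y=\sin\tau$, and let $y_1$ be its projection on the linear functions. The function $I(\xi)=\av{F\sgn(x\cdot\xi)}_x$ is orthogonal to the linear functions, because $\av{I\xi}=\frac12\av{Fx}=0$. Since $C_\xi$ bisects the area, $I=\bar Fy$, where $\bar F(\xi)\in[\min F,\max F]$ is the mean of $F$ over the band between $C_\xi$ and the equator $\xi^\perp$. With $c=\frac12(\min F+\max F)$, we have $|1-\bar F/c|\le\frac12$ by \eqref{pinch}. Therefore
\[
\|y_1\|^2=\av{yy_1}=\big\langle(1-\bar F/c)\,yy_1\big\rangle\le\tfrac12\|y\|\,\|y_1\| .
\]
The function $y$ is odd, and the first two eigenvalues of the Laplacian on odd functions are $2$ and $12$. Thus
\begin{equation}\label{poinc}
V\ge\|\nabla y\|^2\ge12\|y\|^2-10\|y_1\|^2\ge9.5\,\|y\|^2 .
\end{equation}

Next write $\max|y|=wr$. As $y$ is odd and $w$-Lipschitz, we have $r\le\pi/2$. Integrating over the two caps of radius $r$ around a maximum point and its antipode, we find
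\[
\frac{w^2}{9.5}\ge\|y\|^2\ge w^2\int_0^r(r-t)^2\sin t\,dt=w^2(r^2-2+2\cos r).
\]
The function $r^2-2+2\cos r$ is increasing and exceeds $0.109>1/9.5$ at $r=1.08$. Hence $|y|\le0.3672$ and $\cos\tau\ge0.93$. It follows that
\[
\frac1{\cos\tau}-1=\frac{y^2}{\cos\tau\,(1+\cos\tau)}\le0.56\,y^2,
\]
and \eqref{poinc} gives the second estimate in \eqref{smallest}.
\end{proof}

\begin{prop}\label{two}
Let $n=2$ and let $g$ be normalized, with \eqref{pinch} and $F\not\equiv1$. Then $\ell<1$. In particular $\B(g)<2\pi$.
\end{prop}
\begin{proof}
We choose the weight $\alpha=1-v^2$. Then $\rho\circ\Theta\le1+v$, so that $K\le1+w$. Moreover, by \eqref{dens}, \eqref{balance} and \eqref{jac},
\begin{equation}\label{FK}
\av{FK}=\big\langle(1-v^2)\av F_e\big\rangle=\big\langle(1-z\cdot e)\,F\circ\Theta\big\rangle=\av F=1 .
\end{equation}
Set
\[
k=\av K=1-V,\qquad S=W^2-k^2,\qquad U=\av{\rho^2}-k^2 .
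\]
Both $S$ and $U$ are nonnegative, and Lemma \ref{crofton} reads
\begin{equation}\label{var}
\av{(K-k)^2}\le\frac{U+3S}{4}.
\end{equation}
By Lemma \ref{small} we have $0\le W-k\le0.059\,V$, whence
\begin{equation}\label{S}
S\le0.118\,V\,(1-0.97\,V).
\end{equation}
By convexity, $(1-t)^{3/2}\le1-1.4557\,t$ for $0\le t\le w^2=0.1156$. So \eqref{three} gives
\begin{equation}\label{U}
U=\big\langle(1-v^2)^{3/2}\big\rangle-(1-V)^2\le V(0.5443-V).
\end{equation}

Let $q=3.34$, so that $q-K\ge2$. From \eqref{three}, \eqref{FK} and the Cauchy--Schwarz inequality,
\[
\ell^2W^2\le\av{F(q-K)}\Big\langle\frac{K^2}{q-K}\Big\rangle=(q-1)\Big\langle\frac{K^2}{q-K}\Big\rangle .
\]
Expanding around the mean $k$ of $K$, we have the identity
\[
\Big\langle\frac{K^2}{q-K}\Big\rangle=\frac{k^2}{q-k}+\frac{q^2}{(q-k)^2}\Big\langle\frac{(K-k)^2}{q-K}\Big\rangle .
\]
Since $q-k=2.34+V$, these two formulas and \eqref{var} imply
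\[
(q-k)\,W^2(1-\ell^2)\ge Vk^2+(2.34+V)\,S-Q\,\frac{U+3S}{4},
\]
where, for $V\le0.1156$,
\[
Q=\frac{(q-1)q^2}{2(q-k)}\le5.578\,(1-0.4\,V).
\]
Consequently
\[
(q-k)\,W^2(1-\ell^2)\ge V(1-V)^2-1.3945\,(1-0.4V)\,U-(1.844-2.67V)\,S .
\]
Inserting \eqref{S} and \eqref{U} and expanding, we arrive at
\[
(q-k)\,W^2(1-\ell^2)\ge V\,\big(0.023+0.22\,V+0.13\,V^2\big).
\]
Hence $\ell<1$ if $V>0$. If $V=0$, then $\tau$ is odd and constant, so $\tau=0$ and $K=W=1$. In this case \eqref{three} gives $\ell\le\av f<1$, because $\av{f^2}=1$ and $f$ is not constant.
\end{proof}

\begin{rem}
Lemma \ref{crofton} also yields an estimate which requires neither \eqref{pinch} nor a condition on the center of mass. For $\alpha=\sqrt{1-v^2}/\cos\tau$, formula \eqref{three} gives $\av{\rho^2}=W$. Since $\ell W\le\|K\|$, we get
\[
\ell^2\le\frac34+\frac1{4W},\qquad W=\Big\langle\frac{\sqrt{1-v^2}}{\cos^2\tau}\Big\rangle .
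\]
For instance, if $\max F\le10\min F$ in some conformal coordinates, the first step of the proof of Lemma \ref{small} shows that $v\le0.63$. Then $\ell^2\le1.08$, and so $h^2A\le1.08\cdot4\pi$.
\end{rem}

\section{An isoperimetric inequality for $h(g)$}\label{s_main}
We can now collect the estimates of the two previous sections.

\begin{theorem}\label{main}
Let $g=F^{2/n}g_0$ be a metric on $\Sp^n$, normalized as in \eqref{norm}. Assume that
\[
F\le n\quad\text{if }n\ge3,\qquad\qquad\max F\le3\min F\quad\text{if }n=2 .
\]
Then
\begin{equation}\label{final}
\B(g)\le\B(g_0)\qquad\text{and}\qquad h(g)\le h(g_0).
\end{equation}
Equality holds in either inequality if and only if $g=g_0$.
\end{theorem}
\begin{proof}
Suppose that $F\not\equiv1$. We have $\B(g)<|\Sp^{n-1}|=\B(g_0)$, by Proposition \ref{high} when $n\ge3$ and by Proposition \ref{two} when $n=2$. Then \eqref{hB} gives
\[
h(g)\le\frac{2\B(g)}{|\Sp^n|}<\frac{2|\Sp^{n-1}|}{|\Sp^n|}=h(g_0).\qedhere
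\]
\end{proof}

\begin{rem}
The competitors are explicit: a wedge when $n\ge3$, and a round circle when $n=2$. In particular, a Riemannian two-sphere of area $A$ in the class of Theorem \ref{main} is divided into two discs of equal area by a smooth simple closed curve of length at most $\sqrt{\pi A}$. We do not claim that the bounds imposed on $F$ are optimal for the method.
\end{rem}

\section{A Hersch-type inequality for $p$ close to $1$}\label{s_p}
We end by transferring the strict inequality in \eqref{final} to the eigenvalue \eqref{eig}.

\begin{cor}
Let $g\ne g_0$ satisfy the assumptions of Theorem \ref{main}. Then there exists $p_0=p_0(g)>1$ such that
\[
\lambda_p(g)<\lambda_p(g_0)\qquad\text{for }1<p<p_0 .
\]
\end{cor}
\begin{proof}
Let $E$ bisect the volume of $g$, with $P_g(E)<|\Sp^{n-1}|$. Choose smooth functions $u_j$ converging strictly in $BV$ to $\chi_E$. We use $u_j$ in \eqref{eig}, and let first $p\to1^+$ and then $j\to\infty$. This gives
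\[
\limsup_{p\to1^+}\lambda_p(g)\le\frac{2P_g(E)}{|\Sp^n|}<h(g_0).
\]
Conversely, let $u$ be smooth and let $c$ be a median of $u$ for the round metric. The coarea formula, applied to $(u-c)_+^p$ and $(u-c)_-^p$, yields
\[
h(g_0)\int|u-c|^p\le p\int|u-c|^{p-1}|\nabla u| .
\]
By H\"older's inequality we obtain Cheeger's bound $\lambda_p(g_0)\ge(h(g_0)/p)^p$. Its right-hand side tends to $h(g_0)$ as $p\to1^+$, and the conclusion follows.
\end{proof}

\end{document}
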